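# Newtonian Event Chains with Rotations and Optimal Collision Prediction for Polyhedral Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard polyhedra are a standard model for faceted nanocrystals. Newtonian event chains accelerate their simulation but only translate particles. Rotations are left to trial moves, which limits the efficiency for aspherical shapes. Including rotations in the chains requires predicting when a rotating polyhedron first hits its neighbor. We solve this problem exactly in $O(n\log n)$ expected time for two convex polyhedra with $n$ vertices in total and any fixed axis. The best earlier bound known to us is $O(n^{5/3+\varepsilon})$. We also prove a matching lower bound. With this predictor, we construct rejection-free Newtonian event chains that translate and rotate convex or concave hard polyhedra. The chains are proved to preserve the equilibrium distribution and to be ergodic on each connected component of configuration space. All results are analytical.

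## I. Introduction

Faceted nanocrystals order into superlattices whose structure depends strongly on particle shape [1]. Hard polyhedra isolate this effect and have a rich phase behavior [2]. Because they equilibrate slowly, the choice of simulation algorithm matters.

Event-chain Monte Carlo replaces rejected trial moves by collisions that pass the motion from one particle to the next [3]. Newtonian event chains (NEC) add particle velocities and elastic collisions [4]. Klement, Lee, Anderson, and Engel extended NEC to convex polyhedra with the help of their collision predictor XenoSweep [5]. They measured speed-ups between 2 and 10 over local Monte Carlo. XenoSweep treats translations only, so orientations are still updated by trial moves. The authors identified these moves as the remaining bottleneck and proposed collective rotations as future work.

Several ingredients for such moves exist. Harland *et al.* developed event chains for many-particle interactions and applied them to needles in the plane [6]. Höllmer, Maggs, and Krauth generalized NEC to smooth molecular potentials [7]. Guyon, Guillin, and Michel derived balance conditions for general flows and found that rotational flows accelerate the sampling of planar hard dimers [8]. Ergodicity has been studied rigorously for isotropic particles [9]. None of these works predicts collisions of rotating polyhedra.

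The geometric difficulty is that rotation destroys convexity. A translating convex particle overlaps a convex obstacle during a single time interval, which linear programming can find. A rotating particle can enter and leave the obstacle many times. The classical solution examines all vertex–face and edge–edge pairs in $O(n^2)$ time [10]. Schömer and Thiel reduced this to $O(n^{5/3+\varepsilon})$ for arbitrary polyhedra [11], and we know of no better bound for convex ones. Convexity is known to help for static intersection tests [12] and for moving polygons in the plane [13]. Event-driven molecular dynamics of anisotropic particles relies on numerical root searches [14].

Here, we determine the complexity of rotational collision prediction for convex polyhedra. It is $\Theta(n\log n)$ (Theorems 1 and 3). The central observation is that two separating planes, one at each end of a rotation, reduce the collision test to a comparison of planar curves. We use the predictor to remove the trial moves from NEC and prove that the resulting method is correct, including for concave particles (Theorem 2).

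## II. Monte Carlo Simulation

We consider $N$ hard particles in a periodic cubic box. Each particle is a finite union of three-dimensional convex polyhedra, called pieces. Particle $i$ has position $\mathbf x_i$ and orientation $Q_i\in SO(3)$. It lies within distance $r_0$ of $\mathbf x_i$, and the box edge exceeds $4r_0$. The open set $\Omega$, assumed nonempty, consists of the configurations in which no two particles intersect. The target distribution is uniform on $\Omega$ with respect to Lebesgue and Haar measure.

### A. Translation and Rotation Modes

Each particle carries a velocity $\mathbf v_i$ and a body-frame angular velocity $\boldsymbol\omega_i$. We collect them in a vector $w$ with $2N$ blocks $w_k$, which we call modes. The block-diagonal matrix $M$ contains the masses and the positive-definite inertia tensors. Velocities follow the Maxwell density $p(w)\propto\exp(-w\cdot Mw/2)$.

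Exactly one mode is active at any time. It moves its particle according to

$$
\mathbf x_i(t)=\mathbf x_i+t\mathbf v_i
\qquad\text{or}\qquad
Q_i(t)=Q_i\exp(t[\boldsymbol\omega_i]_\times),
\tag{1}
$$

where $[\boldsymbol\omega]_\times\mathbf y=\boldsymbol\omega\times\mathbf y$. The second motion is a uniform rotation about a fixed axis.

A chain starts from a uniformly chosen mode. With probability $\eta>0$, all velocities are first redrawn from $p$. The chain then runs for a fixed time $t_\text{chain}$ and applies the following rule at each collision.

### B. Collision Rule

Let particles $i$ and $j$ touch at the point $\mathbf c$, with unit normal $\mathbf n$ pointing from $i$ to $j$. The gap between them opens under mode $k$ at the rate $\lambda(k,w)=g_k\cdot w_k$, where

$$
\begin{aligned}
g_{i,\text{trans}}&=-\mathbf n,& g_{i,\text{rot}}&=-Q_i^{T}[(\mathbf c-\mathbf x_i)\times\mathbf n],\\
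g_{j,\text{trans}}&=\mathbf n,& g_{j,\text{rot}}&=Q_j^{T}[(\mathbf c-\mathbf x_j)\times\mathbf n].
\end{aligned}
\tag{2}
$$

All other blocks of $g$ vanish. A frictionless elastic collision gives the velocities

$$
w'=w-2\,\frac{g\cdot w}{g\cdot M^{-1}g}\,M^{-1}g .
\tag{3}
$$

This map is an involution. It preserves $p(w)\,dw$, kinetic energy, and total momentum, and it satisfies $g\cdot w'=-g\cdot w$.

The two particles generally have different lever arms, so simply activating the partner would violate balance. We therefore combine Eq. (3) with a random choice of the next mode, following the ideas of Refs. [6,7].

There are eight candidates $(l,u)$, where $l$ is a mode of $i$ or $j$ and $u\in\{w,w'\}$. One class contains the modes of $i$ with $w$ and the modes of $j$ with $w'$. The other class contains the remaining four candidates. With $\lambda^\pm=\max(\pm\lambda,0)$, let $F_C^\pm$ be the sum of $\lambda^\pm$ over class $C$. The incoming candidate $(k,w)$ has $\lambda<0$. We update it in two steps:

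1. Stay in its class $C$ with probability $\min(1,F_C^+/F_C^-)$. Otherwise, switch to the other class.
2. Select a candidate in the chosen class with probability proportional to $\lambda^+$.

The selected candidate provides the new active mode and the new velocities. It always opens the gap.

### C. Parameters

The adjustable quantities are $t_\text{chain}$, $\eta$, and $M$. The ratio of inertia to mass controls the amount of rotation and replaces both the rotation step and the move ratio of Ref. [5].

For equal masses and infinite inertia, rotations freeze and Eq. (3) exchanges the normal velocity components. Then $F_C^+=F_C^-$, and the partner takes over with velocities $w'$. The chains of Refs. [4,5] are thus a limiting case.

## III. Sweep Collisions of Rotating Polyhedra

Let $A$ and $B$ be the interiors of two convex polyhedra with $n$ vertices in total. They are disjoint but may touch, as they do just after a collision. We choose the rotation axis as the $z$ axis and write $R_\theta$ for the rotation by $\theta$. The sweep angle is

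$$
\theta^*(A,B)=\inf\{\theta\in[0,2\pi] : R_\theta A\cap B\neq\emptyset\},
\tag{4}
$$

with $\theta^*=2\pi$ if there is no overlap. We count arithmetic operations, square roots, and comparisons of real numbers. Angles are stored through their sines and cosines.

**Theorem 1.** *A randomized algorithm computes $\theta^*(A,B)$ exactly in $O(n\log n)$ expected time for every input. No general-position assumption is needed.*

The algorithm has four stages. The first three form a deterministic test that decides whether $\theta^*<\beta$ for a given $\beta\in(0,2\pi]$. The fourth converts this test into the exact angle. We use that three-dimensional convex hulls take $O(n\log n)$ time [15] and that linear programs in fixed dimension take $O(n)$ time [16].

### A. Separation

Two convex polyhedra have disjoint interiors exactly if some affine function is nonpositive at the vertices of the first, nonnegative at those of the second, and increases by one from the first vertex mean to the second. This is a linear program in four variables.

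We apply it to $R_\beta A$ and $B$. If they overlap, they also overlap at a slightly smaller angle, and the test returns true. Otherwise, we obtain a function $f_\beta$ that is negative on $R_\beta A$ and positive on $B$. In the same way, we obtain $f_0$ for $A$ and $B$. The wedges

$$
W_A=\{f_0<0,\ f_\beta\circ R_\beta<0\},\qquad
W_B=\{f_0>0,\ f_\beta>0\}
$$

contain $A$ and $B$, respectively, and satisfy

$$
W_A\cap W_B=\emptyset,\qquad R_\beta W_A\cap W_B=\emptyset .
\tag{5}
$$

It remains to decide whether an overlap occurs at some $\theta\in(0,\beta)$.

### B. Sector Decomposition

The map $\Pi(x,y,z)=(z,x^2+y^2)$ collapses each circle about the axis to a point. We call $\Pi(K)$ the profile of $K$. Two bodies collide during a full turn exactly if their profiles intersect. Profiles alone do not tell when the collision occurs. We recover this information from the wedges.

On a circle about the axis, an affine function has the form $c_0+c_1\cos(\varphi-\varphi_0)$. The azimuth $\varphi_0$ is that of its gradient and is the same for all circles. The function is therefore monotone along the circle on either side of the plane through the axis with azimuth $\varphi_0$. If the gradient is vertical, any plane through the axis will do.

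The two functions defining $W_A$ give two such planes, which divide space into at most four open convex sectors $S$. Within a sector, both functions are monotone along every circle. Hence $U=W_A\cap S$ meets every circle in a connected arc or not at all. Likewise, $W_B$ gives at most four sectors $S'$ and sets $V=W_B\cap S'$ with the same property.

Overlaps have positive volume and cannot be confined to the cutting planes. It therefore suffices to test the at most 16 pairs $A'=A\cap S$ and $B'=B\cap S'$. Fix one nonempty pair. For a point $\pi\in\Pi(U)\cap\Pi(V)$, let $\Theta(\pi)$ be the set of angles that rotate a point of $U$ on the circle $\Pi^{-1}(\pi)$ onto a point of $V$.

**Lemma 1.** *Either $\Theta(\pi)\subset(0,\beta)$ or $\Theta(\pi)\subset(\beta,2\pi)$. The same alternative holds throughout any connected subset of $\Pi(U)\cap\Pi(V)$.*

*Proof.* The set $\Theta(\pi)$ consists of the azimuth differences between two connected arcs. It is thus a connected subset of $\mathbb R/2\pi\mathbb Z$. By Eq. (5), it contains neither $0$ nor $\beta$, which proves the first statement.

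Next, choose one point of $U$ and one of $V$ on the circle, and vary $\pi$ slightly while keeping both azimuths fixed. The points remain in the open sets $U$ and $V$. Any given angle in $\Theta(\pi)$ therefore persists, and the alternative is locally constant. ∎

We call $\pi$ *early* in the first case. To decide whether $\pi$ is early, we intersect its circle with the half-spaces defining $U$ and $V$ and compare one point from each arc. This takes constant time.

Since $A'\subset U$ and $B'\subset V$, Lemma 1 gives

$$
\theta^*(A',B')<\beta
\quad\Longleftrightarrow\quad
\Pi(A')\cap\Pi(B')\text{ contains an early point.}
\tag{6}
$$

Indeed, an overlap in $(0,\beta)$ projects to an early point. Conversely, a common profile point comes from points of $A'$ and $B'$ on one circle. If it is early, they meet at an angle in $(0,\beta)$.

### C. Profile Comparison

Let $K$ be $A'$ or $B'$. It has $O(n)$ vertices, edges, and faces. Each horizontal slice is open and convex and avoids the axis. Over the height range of $K$, the profile is therefore

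$$
\Pi(K)=\{(z,s): s_K^-(z)<s<s_K^+(z)\},
$$

where $s_K^\pm(z)$ are the extrema of $x^2+y^2$ on the closed slice. Profiles are open, so we may ignore finitely many heights.

The maximum is attained at a corner of the slice, which lies on an edge of $K$. The minimum is attained at a corner or at the foot of the perpendicular from the axis to a side. For each nonhorizontal face, this foot moves along a straight line as $z$ varies. We keep the part of that line inside the face.

All extrema thus lie on $O(n)$ segments. Along each segment, $x^2+y^2$ is a polynomial of degree at most two in $z$. The functions $s_K^\pm$ are the upper and lower envelopes of these parabolic arcs.

Hershberger's algorithm computes such envelopes in $O(n\alpha(n)\log n)$ time, where $\alpha$ is the inverse Ackermann function [17]. The following bookkeeping avoids the factor $\alpha(n)$. It uses the standard fact that $m$ parabolas on a *common* interval have an envelope of at most $2m-1$ parts, which divide and conquer finds in $O(m\log m)$ time [18].

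Consider a height interval with $e$ arc endpoints in its interior, where every arc has at least one such endpoint. Divide it into $b=O(e^{1/3})$ slabs with at most $e^{2/3}$ interior endpoints each. Every arc splits into a long part covering whole slabs and at most two short parts. Each short part has an original endpoint inside its slab and is handled there recursively. The recursion ends when $e$ is bounded by a constant.

The long parts have at most $b^2$ distinct ranges. Compute one envelope per range and cut it at the slab boundaries. This leaves $O(e+b^3)=O(e)$ parts in total. Within a slab, the parabolas of the surviving parts share a common interval, so we can take their envelope again. All long parts are thereby reduced to one function with $O(e)$ parts in $O(e\log e)$ time.

At recursion depth $d$, there are $O(n)$ endpoints in total, and $\log e=O((2/3)^d\log n)$. Summing over the $O(\log\log n)$ depths gives $O(n\log n)$ time. Each depth contributes one function with $O(n)$ parts, and merging these takes $O(n(\log\log n)^2)$ time.

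We now overlay the four envelopes. The profiles meet at height $z$ exactly if

$$
s_{A'}^-(z)<s_{B'}^+(z)\quad\text{and}\quad s_{B'}^-(z)<s_{A'}^+(z).
\tag{7}
$$

We split the common height range at all envelope breakpoints and at the isolated roots of the two differences. On each resulting open interval, Eq. (7) holds everywhere or nowhere.

Where it holds, the intersection of the profiles is the region between two continuous curves and is connected. By Lemma 1, testing one of its points suffices. Equation (6) then completes the test for $\theta^*<\beta$ in $O(n\log n)$ time.

### D. Angle Refinement

We first treat polyhedra of bounded size. Two convex polyhedra have disjoint interiors exactly if they are separated along a facet normal of their Minkowski difference. Up to sign, such a normal $\mathbf u$ is a face normal of one polyhedron or the cross product of an edge from each.

Separation along $\mathbf u$ means that the values $\mathbf u\cdot(\mathbf b-R_\theta\mathbf a)$, taken over all vertex pairs, are nonnegative and not all zero. Each value has the form $c_0+c_1\cos\theta+c_2\sin\theta$. This is immediate for face normals. For edges $\mathbf e$ and $\mathbf e'$, it follows from

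$$
(R_\theta\mathbf e\times\mathbf e')\cdot(\mathbf b-R_\theta\mathbf a)
=R_\theta\mathbf e\cdot(\mathbf e'\times\mathbf b)-\mathbf e'\cdot R_\theta(\mathbf a\times\mathbf e).
$$

We skip identically zero expressions and find the roots of the others from quadratic equations. The overlap status is constant between consecutive roots. Testing one angle per interval gives $\theta^*$ in constant time.

For large polyhedra, we apply Chan's randomized optimization technique [19]. Triangulate the boundary of $A$, which gives fewer than twice as many triangles as vertices. Distribute the triangles evenly into 64 groups and fix a vertex $\mathbf o$. Let $A_u$ be the interior of the convex hull of $\mathbf o$ and group $u$, and discard it if empty.

The sets $A_u$ lie in $A$ and cover it up to zero volume. With sets $B_v$ constructed in the same way,

$$
\theta^*(A,B)=\min_{u,v}\theta^*(A_u,B_v).
\tag{8}
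$$

Each pair has at most $6n/64+8$ vertices. This is at most $n/10$ for $n\ge1280$. We evaluate Eq. (8) as follows:

```
def sweep(A, B):
    if number_of_vertices(A, B) < 1280:
        return direct_solution(A, B)
    beta = 2*pi
    for (Au, Bv) in random_order(all_pairs(A, B)):
        if beta > 0 and test(Au, Bv, beta):    # Secs. III A-C
            beta = sweep(Au, Bv)
    return beta
```

The result is correct for every order. The pair in position $m$ causes a recursive call only if its angle is strictly smaller than all preceding ones. This has probability at most $1/m$, even with ties. The expected number of recursive calls is at most $\sum_{m=1}^{4096}1/m<9$. The expected time obeys

$$
T(n)\le 9\,T(n/10)+O(n\log n),
$$

so $T(n)=O(n\log n)$. This proves Theorem 1. ∎

The collision rule also needs $\mathbf c$ and $\mathbf n$. For the regular contacts defined next, the separating plane at $\theta^*$ is unique. One more linear program finds it, and the vertices on it identify the touching features in $O(n)$ time.

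## IV. Validation

Let $\mu$ be the product of the uniform distribution on $\Omega$, the Maxwell distribution, and the uniform distribution of the active mode.

**Theorem 2.** *The chains of Sec. II preserve $\mu$. For $\mu$-almost every initial state, each chain almost surely has finitely many collisions, all with well-defined $g$. Averages of integrable configurational observables over chain ends converge to their uniform averages on the connected component of $\Omega$ that contains the initial configuration.*

### A. Contacts

A contact of two pieces is regular if they touch only at a vertex of one in the interior of a face of the other, or only at an interior crossing of two nonparallel edges. Nearby, the pieces are disjoint exactly if $h>0$. Here $h$ is the signed distance between the vertex and the face plane, or between the two edge lines.

At contact, differentiating $h$ along Eq. (1) gives the rates in Eq. (2). The change of $\mathbf n$ does not contribute because it multiplies a vanishing separation vector.

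**Lemma 2.** *Outside a set of codimension two in configuration space, every point of $\partial\Omega$ has a neighborhood in which $\Omega=\{h>0\}$ for a regular contact.*

*Proof.* All sets involved are locally semialgebraic, so we can count dimensions [20]. Two pieces touch when their relative position lies on the boundary of their Minkowski difference.

Orientations at which an edge of one piece is parallel to a face of the other have codimension one. For all other orientations, every facet of the difference is of vertex–face or edge–edge type, and its interior points are regular contacts. An irregular contact thus requires an exceptional orientation or a position on an edge of the difference. Either condition adds one codimension.

Simultaneous contacts in two different particle pairs restrict two independent relative positions and also have codimension two. The box size excludes simultaneous contact with two images of one particle.

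Finally, several pairs of pieces of the same two particles may touch. Outside codimension two, their hypersurfaces $h=0$ coincide locally. Their positive sides also agree, since otherwise no nearby configuration would belong to $\Omega$. Any of these contacts then describes $\Omega$ and gives the same $g$. ∎

We call the excluded boundary points singular.

### B. Balance

On the rest of $\partial\Omega$, define the incoming and outgoing flux measures $\nu^-$ and $\nu^+$. They are $\lambda^\mp$ multiplied by $\delta(h)$ and the density of $\mu$, with $\lambda^-$ for $\nu^-$ and $\lambda^+$ for $\nu^+$. Both are finite, because the compact semialgebraic boundary has finite area and $p$ has finite first moments.

**Lemma 3.** *The collision rule maps $\nu^-$ to $\nu^+$.*

*Proof.* Fix the contact and the pair $\{w,w'\}$. Since $g\cdot w'=-g\cdot w$, the eight rates sum to zero. The two classes $C$ and $D$ therefore satisfy

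$$
F_D^--F_D^+=F_C^+-F_C^-.
$$

Give each candidate the incoming weight $\lambda^-$. After step 1, the weight in class $C$ is

$$
\min(F_C^-,F_C^+)+\max(F_D^--F_D^+,0)=F_C^+ .
$$

Step 2 distributes this weight so that each candidate receives $\lambda^+$. The candidates and their partition are unchanged when $w$ and $w'$ are exchanged, and this exchange preserves $p(w)\,dw$. Integration over velocities and contacts proves the claim. ∎

We turn this local balance into stationarity by the flux argument familiar from billiards [21]. Free motion, meaning Eq. (1) with collisions ignored, preserves the product of Lebesgue, Haar, and Maxwell measures. Call a free trajectory bad if it meets a singular point or meets $\partial\Omega$ with $\lambda=0$.

Bad trajectories fill a null set. For singular points, this holds because the motion adds only one dimension. For the other points, the map from a contact state and a time to the evolved state has Jacobian $|\lambda|$, so Sard's theorem applies. By the same change of variables, contact states on bad trajectories carry no flux.

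Start a chain from $\mu$. Provisionally stop it if it enters a bad trajectory or if its collisions accumulate. Trace any interior or incoming state at time $t$ backward under free motion. Apart from a null set, it either reaches time zero inside $\Omega$ or first meets an outgoing state at an earlier time. This predecessor is unique.

Because free motion preserves volume, it carries the initial measure $\mu$ and the source $\nu^+dt$ onto disjoint parts of $\nu^-dt$. It likewise carries them onto disjoint parts of $\mu$ at any fixed later time.

Suppose that the first $m$ collisions emit an expected flux of at most $\nu^+dt$, which is trivial for $m=0$. Then the first $m+1$ collisions receive at most $\nu^-dt$. By Lemma 3, they emit at most $\nu^+dt$. Induction extends both bounds to all collisions.

The expected number of collisions up to time $t$ is thus at most $t$ times the total mass of $\nu^-$. Collisions do not accumulate, and bad trajectories are entered with probability zero. The chain is almost surely never stopped.

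Its distribution at time $t$ is bounded by $\mu$ and has total mass one, so it equals $\mu$. Choosing a new mode and redrawing the velocities also preserve $\mu$.

### C. Ergodicity

By Lemma 2, the chain stays in one connected component of $\Omega$. Restrict $\mu$ to this component. Let $G$ be a bounded function of the state that is almost surely unchanged from one chain end to the next. We must show that $G$ is almost everywhere constant.

With probability $\eta$, the next chain forgets the velocities and the active mode. Hence $G$ depends, almost everywhere, only on the configuration.

Take a neighborhood in $\Omega$ that is a product of $2N$ small convex balls, one for each position and orientation. Two configurations in it that differ in one factor are joined by a collision-free motion of duration $t_\text{chain}$. Redrawn velocities produce such moves with positive density. Thus $G$ is almost everywhere independent of each factor and is constant on the neighborhood.

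Connectedness makes $G$ constant on the component. Birkhoff's ergodic theorem completes the proof of Theorem 2. ∎

## V. Performance

### A. Cost per Event

Suppose that each particle has at most $\kappa$ pieces with at most $n$ vertices in total. Applying Theorem 1 to all pairs of pieces predicts a rotational collision with one neighbor in $O(\kappa n\log n)$ expected time. Translations are handled by XenoSweep or by linear programming. Trigonometric functions are needed only to convert between angles and chain time, and never inside a root search.

The constants in Sec. III D are large and have not been optimized. For polyhedra with few vertices, direct enumeration of feature pairs [10] is the natural choice, and Theorem 2 holds unchanged. Alternatively, bisection with the test of Secs. III A–C brackets $\theta^*$ to $b$ binary digits in deterministic time $O(bn\log n)$. It needs no recursion over groups and cannot step over a brief overlap.

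### B. Lower Bound

We use algebraic computation trees, which allow the operations counted in Sec. III. Ben-Or showed that the set accepted by a tree of depth $d$ with $\ell$ real inputs has at most $2^{O(d+\ell)}$ connected components [22].

**Theorem 3.** *Every always-correct algorithm in this model, deterministic or randomized, needs $\Omega(n\log n)$ expected operations on some input to decide whether $\theta^*<2\pi$. This holds even if $B$ and the face structure of $A$ are known in advance.*

*Proof.* Let $\ell\ge4$ and $\xi\in[0,\ell+1]^\ell$. Choose $\epsilon>0$ sufficiently small, depending only on $\ell$. Let $A$ have the apexes $(0,0,\pm1)$ and $\ell$ further vertices $\mathbf a_i$ with cylindrical coordinates

$$
\rho_i=1+\epsilon^2\left(\xi_i^2-\tfrac1{16}\right),\qquad
\varphi_i=\frac{(2i-1)\pi}{\ell},\qquad z_i=\epsilon\xi_i .
$$

This is a small perturbation of a regular bipyramid. Because that polyhedron is simplicial, the face structure does not depend on $\xi$.

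Let $B$ be the prism $\gamma(z)<x<2$, $|y|<1$, $|z|<1$, where

$$
\gamma(z)=1+\max_{j=1,\dots,\ell}\left(2\epsilon jz-\epsilon^2j^2\right).
$$

The total number of vertices is $n=3\ell+8$. The bodies are initially disjoint, since $x\le\cos(\pi/\ell)+O(\epsilon^2)$ on $A$ and $\gamma=1+O(\epsilon)$. Completing the square gives

$$
\rho_i-\gamma(z_i)=\epsilon^2\left[\min_j(\xi_i-j)^2-\tfrac1{16}\right].
\tag{9}
$$

If this is positive for some $i$, then $\mathbf a_i$ enters $B$ when its azimuth reaches zero, and $\theta^*<2\pi$.

Suppose instead that $\rho_i\le\gamma(z_i)$ for all $i$. We show that the distance $\rho$ from the axis satisfies $\rho\le\gamma(z)$ throughout $A$, which excludes overlap at every angle. The farthest point of each slice lies on an edge, so it suffices to check half-edges.

On a half-edge starting at an apex, $\rho\le\frac12+O(\epsilon^2)<\gamma$. On a half-edge starting at $\mathbf a_i$, the edge midpoint has $\rho\le\rho_i-c$, where $c=[1-\cos(\pi/\ell)]/2$. By convexity, $\rho\le\rho_i-ct$ at a fraction $t$ of the way to the midpoint. Over the same distance, $\gamma$ falls by at most $2\ell\epsilon t$. The claim follows for $2\ell\epsilon\le c$.

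By Eq. (9), a full turn is collision-free exactly if every $\xi_i$ lies within $1/4$ of $\{1,\dots,\ell\}$. This set has $\ell^\ell$ components, each containing one integer point. Checking the range of $\xi$ and constructing the vertices takes $O(\ell)$ operations.

Fix the random choices of an algorithm and truncate its tree at depth $d$, rejecting unfinished computations. By Ben-Or's bound, it accepts at most $2^{O(d+\ell)}$ of these integer points as collision-free. For a sufficiently small constant $c'>0$, large $\ell$, and $d=c'\ell\log\ell$, this is fewer than half of them.

The running time averaged over the integer points is therefore $\Omega(\ell\log\ell)$. Averaging over the random choices shows that at least one input requires this expected time. ∎

The bound concerns inputs for which the coordinates of $A$ must be read. It does not exclude faster repeated queries after both shapes have been preprocessed.

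## VI. Conclusion

We determined the complexity of collision prediction for a convex polyhedron rotating about a fixed axis. The optimal expected time is $\Theta(n\log n)$, one logarithm more than the linear time that suffices for translation. The algorithm is exact in real arithmetic and handles touching and degenerate inputs.

The predictor allows Newtonian event chains to update orientations as well as positions. A rotating particle can now set its neighbor in motion, no move is rejected, and concave particles are included. The chains provably sample the equilibrium distribution on each connected component of configuration space.

We have not implemented the method and claim no measured speed-up over Ref. [5]. Theorem 2 establishes convergence but gives no rate. Benchmarks for strongly aspherical shapes and a study of floating-point robustness are the next steps. Soft interactions and the simultaneous rotation of both collision partners require further work.
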